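\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ar}{ar}
\newcommand{\bA}{\mathfrak A}
\newcommand{\bK}{\mathfrak K}
\newcommand{\bL}{\mathfrak L}
\newcommand{\bU}{\mathfrak U}
\newcommand{\Proj}{\mathscr P}
\newcommand{\mix}[2]{\langle #1\,|\,#2\rangle}
\numberwithin{equation}{section}

\title{Solving Equation Systems in $\omega$-categorical Lattices is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

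\begin{document}

\begin{abstract}
Bodirsky and Quinn-Gregson proved a P versus NP-hard dichotomy for systems of equations and disequalities over $\omega$-categorical semilattices and abelian groups, and asked whether there is such a dichotomy for $\omega$-categorical lattices. We show that there is, with the same algebraic border: if $\mathfrak L$ is an $\omega$-categorical lattice with more than one element, then $\Pol(\mathfrak L,\neq)$ has a uniformly continuous minor-preserving map to the projections, and the problem is NP-hard. We then prove NP-hardness without $\omega$-categoricity, for every non-trivial lattice that generates a locally finite variety. In particular, the uniform word problem of every non-trivial locally finite variety of lattices is coNP-hard. Both proofs turn the failure of hardness into arbitrarily long chains in sublattices with a fixed number of generators.
\end{abstract}

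\maketitle

\section{Introduction}

Whether finitely many lattice equations imply a further equation in all lattices can be decided in polynomial time. This was shown by Cosmadakis~\cite{Cosmadakis}, and the algorithm goes back to Skolem (see~\cite{Burris}). For the two-element lattice the same question is coNP-complete. This article is about the lattices between these two extremes.

For an algebra $\bA$ with finite signature, $\Csp(\bA,\neq)$ denotes the following constraint satisfaction problem: given finitely many equations $s=t$ and disequalities $s\neq t$ between terms, decide whether they have a common solution in $\bA$. Bodirsky and Quinn-Gregson~\cite{BQG} studied this problem for $\omega$-categorical $\bA$. They proved that it is in P or NP-hard if $\bA$ is a semilattice or an abelian group. Their hard cases are those in which the polymorphism clone $\Pol(\bA,\neq)$ has a uniformly continuous minor-preserving map to the clone $\Proj$ of projections. Such a dichotomy does not hold for $\omega$-categorical structures in general, unless P${}={}$NP~\cite{BodirskyGrohe}.

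The case of lattices is posed as an open problem in the last section of~\cite{BQG}. It is stated there that a model-complete $\omega$-categorical lattice $\bL$ without such a map must have an embedding $\bL^2\hookrightarrow\bL$, and that the universal homogeneous distributive lattice does have such a map, an observation attributed to~\cite{BodHils}. This leaves the non-distributive lattices with a square embedding, of which there are many (Example~\ref{expl:power}).

Other hardness results for lattices rest on finiteness or on coordinatisation. Bloniarz, Hunt, and Rosenkrantz~\cite{BHR} showed that a single disequality is already NP-complete over every non-trivial finite lattice. Herrmann~\cite{Herrmann} proved NP-hardness for simple complemented modular lattices of finite height. Recently, Jamesson~\cite{Jamesson} obtained a dichotomy for promise systems of equations over finite algebras in congruence modular varieties, which include the finite lattices. An $\omega$-categorical lattice, however, need not be modular, have finite height, or lie in a variety generated by a finite lattice.

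\subsection{Applications}
The \emph{uniform word problem} for a class of algebras asks whether a given finite set of equations implies a given equation in every member of the class. For a single algebra $\bA$ this is the \emph{Entailment Problem} of~\cite{BQG}. It is the complement of $\Csp(\bA,\neq)$ restricted to instances with one disequality. Our hard instances are of this form, so we obtain lower bounds for uniform word problems as well.

Hardness also passes from a lattice to every algebra that has the two lattice operations among its term operations. Our results therefore apply to Heyting algebras, ortholattices, modal algebras, relation algebras, and residuated lattices, whatever their additional operations are.

\subsection{Results}
We solve the problem from~\cite{BQG}. For every $\omega$-categorical lattice $\bL$ with more than one element, $\Pol(\bL,\neq)$ has a uniformly continuous minor-preserving map to $\Proj$, and $\Csp(\bL,\neq)$ is NP-hard (Theorem~\ref{thm:omega}). Thus the dichotomy of~\cite{BQG}, including the description of the hard cases, extends to all $\omega$-categorical lattices and their $\omega$-categorical expansions (Corollary~\ref{cor:expansion}).

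We then show that the complexity statement does not need $\omega$-categoricity. If $\bL$ is any non-trivial lattice that generates a locally finite variety, then $\Csp(\bL,\neq)$ is NP-hard and $\Pol(\bL,\neq)$ has a minor-preserving map to $\Proj$ (Theorem~\ref{thm:ulf}). We do not obtain uniform continuity in this generality. It follows that every non-trivial locally finite variety of lattices has a coNP-hard uniform word problem (Corollary~\ref{cor:uwp}). It is not enough to assume that $\bL$ itself is locally finite (Example~\ref{expl:universal}).

\subsection{Outline}
Section~\ref{sect:ua} recalls the necessary background. In Section~\ref{sect:lattices} we give examples and prove two lemmas that are common to both proofs. Section~\ref{sect:omega} treats $\omega$-categorical lattices. Section~\ref{sect:ulf}, which can be read independently of Section~\ref{sect:omega}, treats locally finite varieties. Section~\ref{sect:discussion} lists what remains open.

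\section{The Universal-Algebraic Approach}
\label{sect:ua}

We write $[n]$ for $\{1,\dots,n\}$ and $A$ for the domain of $\bA$. An algebra is \emph{non-trivial} if it has more than one element. An $n$-ary \emph{polymorphism} of $(\bA,\neq)$ is a homomorphism $f\colon\bA^n\to\bA$ such that $f(a_1,\dots,a_n)\neq f(b_1,\dots,b_n)$ whenever $a_i\neq b_i$ for all $i$. In particular, $x\mapsto f(x,\dots,x)$ is an embedding. The set of all polymorphisms is denoted by $\Pol(\bA,\neq)$.

For $\pi\colon[n]\to[k]$, the \emph{minor} $f^\pi$ is given by $f^\pi(x_1,\dots,x_k):=f(x_{\pi(1)},\dots,x_{\pi(n)})$. We identify a projection on a two-element set with the index of its coordinate. A \emph{minor-preserving map} from $\Pol(\bA,\neq)$ to $\Proj$ is then a map $\xi$ that assigns to every polymorphism $f$ an index $\xi(f)\in[\ar f]$ such that $\xi(f^\pi)=\pi(\xi(f))$ for all $f$ and $\pi$. It is \emph{uniformly continuous} if there is a finite $F\subseteq A$ such that $\xi(f)$ depends only on the restriction of $f$ to $F^{\ar f}$.

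A finite or countably infinite structure $\bA$ is \emph{$\omega$-categorical} if and only if $\Aut(\bA)$ has finitely many orbits on $A^k$ for every $k$~\cite[Theorem~7.3.1]{Hodges}. The next theorem is stated in~\cite{wonderland} for relational structures, and applies to algebras after replacing operations by their graphs.

\begin{theorem}[Barto, Opr\v{s}al, and Pinsker~\cite{wonderland}]\label{thm:bop}
Let $\bA$ be an $\omega$-categorical algebra with finite signature. If there is a uniformly continuous minor-preserving map from $\Pol(\bA,\neq)$ to $\Proj$, then $\Csp(\bA,\neq)$ is NP-hard.
\end{theorem}

An algebra is \emph{locally finite} if its finitely generated subalgebras are finite. It is \emph{uniformly locally finite} if for every $k$ there is a finite bound on the size of its $k$-generated subalgebras. In a finite signature, the latter holds if and only if the algebra has finitely many term operations of each arity, that is, if and only if it generates a locally finite variety. Every $\omega$-categorical algebra is uniformly locally finite~\cite[Corollary~7.3.2]{Hodges}.

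\section{Lattices}
\label{sect:lattices}

{\bf Conventions.}
Lattices have the signature $\{\wedge,\vee\}$, without constants. Operations and inequalities are applied to tuples entry by entry, and a single element in the place of a tuple stands for the constant tuple. We use without mention that lattice terms are monotone and idempotent. For elements $a,b$ we put
\[ D_{a,b}(x):=(x\wedge a)\vee(x\wedge b). \]
Note that $D_{a,b}(x)\leq x$.

\subsection{Examples}
The first example is a standard source of $\omega$-categorical algebras.

\begin{example}\label{expl:power}
Let $\bK$ be a finite lattice, and let $\bL$ be the lattice of continuous maps from the Cantor space to the discrete set $K$. Any two non-empty clopen subsets of the Cantor space are homeomorphic. Hence, two $k$-tuples over $L$ with the same range in $K^k$ lie in the same orbit, and $\bL$ is $\omega$-categorical. For the same reason $\bL^2$ is isomorphic to $\bL$. Moreover, $\bL$ satisfies the same identities as $\bK$.

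It is shown in~\cite{BQG} that an isomorphism between $\bL^2$ and $\bL$ yields a pseudo-Siggers polymorphism of $(\bL,\neq)$. So hardness for lattices cannot be proved by excluding such polymorphisms.
\end{example}

The second example shows that uniformity of local finiteness matters.

\begin{example}\label{expl:universal}
Let $\bU$ be the Fra\"{\i}ss\'e limit of the class of finite lattices. It is homogeneous and locally finite, and $\Csp(\bU,\neq)$ is in P. Indeed, suppose that an instance has a solution in some lattice. Take the values of all subterms together with their meet, and close this set under joins. The result is a finite lattice in which all subterms keep their values, so the instance has a solution in $\bU$. By taking products, an instance has a solution in some lattice if and only if for none of its disequalities $s\neq t$ the equations imply $s=t$ in all lattices. This can be tested in polynomial time~\cite{Cosmadakis}.
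\end{example}

\subsection{Mixings}
We will use polymorphisms only through their binary minors, restricted to finite sublattices.

\begin{definition}
Let $F$ be a sublattice of $\bL$. A \emph{mixing} of $F$ is a homomorphism $\mu\colon F^2\to L$ such that $\mu(a,a)=a$ for all $a\in F$. We write $\mix{a}{b}_\mu$, or just $\mix{a}{b}$, for $\mu(a,b)$.
\end{definition}

A mixing allows us to run two computations side by side: if $t$ is a lattice term and $\bar a,\bar b$ are tuples over $F$, then
\begin{equation}\label{eq:mix}
t\big(\mix{\bar a}{\bar b}\big)=\mix{t(\bar a)}{t(\bar b)}.
\end{equation}

\begin{definition}
Let $F$ be a finite sublattice of $\bL$ and let $a<b$ in $F$. The triple $(F,a,b)$ is \emph{$n$-decisive} if for every embedding $d\colon F\to L$ and all mixings $\mu_1,\dots,\mu_n$ of $d(F)$ there is $s\in L$ such that $s\not\leq d(a)$ and, for every $i\in[n]$,
\[ s\leq\mix{d(b)}{d(a)}_{\mu_i}\quad\text{or}\quad s\leq\mix{d(a)}{d(b)}_{\mu_i}. \]
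\end{definition}

The next lemma is a local form of the ultrafilter argument that is used in~\cite{BKOPP} for the atomless Boolean algebra.

\begin{lemma}\label{lem:decisive}
Let $\bL$ be a lattice.
\begin{enumerate}
\item If $\bL$ has an $n$-decisive triple for every $n$, then $\Pol(\bL,\neq)$ has a minor-preserving map to $\Proj$.
\item If one triple $(F,a,b)$ is $n$-decisive for all $n$, then this map can be chosen uniformly continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
We look for a point $\xi$ of the compact space $\prod_f[\ar f]$ that satisfies all constraints $\xi(f^\pi)=\pi(\xi(f))$. In case (2) we add the constraint $\xi(f)=\xi(g)$ whenever $f$ and $g$ have the same arity and agree on $F$. By compactness, it suffices to satisfy the constraints between the members of a finite set $\mathcal S$ of polymorphisms. Let $n:=\sum_{f\in\mathcal S}2^{\ar f}$, and let $(F,a,b)$ be $n$-decisive; in case (2) we take the given triple. Two operations in the same constraint induce the same embedding $x\mapsto f(x,\dots,x)$ of $F$. So we may assume that all members of $\mathcal S$ induce the same embedding $d$.

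For $f\in\mathcal S$ and $I\subseteq[\ar f]$, let $f_I(x,y)$ be the value of $f$ at the tuple with entry $x$ at the positions in $I$ and entry $y$ elsewhere. Then $(d(x),d(y))\mapsto f_I(x,y)$ is a mixing of $d(F)$. Hence there is $s\not\leq d(a)$ such that each of the sets
\[ \mathcal U_f:=\{I\subseteq[\ar f]\mid s\leq f_I(b,a)\} \]
contains $I$ or its complement, for every $I$. The map $I\mapsto f_I(b,a)$ is a lattice homomorphism that sends $\emptyset$ to $d(a)$. So $\mathcal U_f$ is an ultrafilter, and we let $\xi(f)$ be the index $i$ with $\{i\}\in\mathcal U_f$. This index depends only on the restriction of $f$ to $F$. If $f$ and $f^\pi$ are in $\mathcal S$, then $(f^\pi)_J=f_{\pi^{-1}(J)}$ for all $J$, and therefore $\xi(f^\pi)=\pi(\xi(f))$.
\end{proof}

\subsection{Alternating iteration}
Let $p(x;\gamma)$ be a lattice term, where $\gamma$ is a tuple of variables. Define
\[ p^{[0]}(x;\gamma,\gamma'):=x,\qquad p^{[N+1]}(x;\gamma,\gamma'):=p\big(p^{[N]}(x;\gamma',\gamma);\gamma\big). \]
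So $p^{[N]}(x;\gamma,\gamma')$ is computed from $x$ in $N$ steps that use $\gamma$ and $\gamma'$ alternately, and the \emph{last} step uses $\gamma$. The $N+1$ values that occur, beginning with $x$, form the \emph{run} of this expression. Periodic iterations of this kind are the classical way to find infinite chains in free lattices (see~\cite{FJN}).

\begin{lemma}\label{lem:bounded}
Let $\bL$ be uniformly locally finite, and suppose that one of $p(x;\gamma)\leq x$ and $p(x;\gamma)\geq x$ holds identically. Then for all sufficiently large $N$, the lattice $\bL$ satisfies the identity $p^{[N]}(x;\gamma',\gamma)\approx p^{[N-1]}(x;\gamma,\gamma')$.
\end{lemma}

\begin{proof}
Let $k$ be the length of $\gamma$, let $m$ bound the size of the sublattices with $2k+1$ generators, and let $N\geq 2m$. The run $x_0,\dots,x_N$ of the left-hand side is monotone, and two of $x_0,x_2,\dots,x_{2m}$ coincide. Hence $x_i=x_{i+1}=x_{i+2}$ for some $i\leq N-2$. This element is fixed by both kinds of steps, so $x_{N-1}=x_N$.
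\end{proof}

\section{$\omega$-categorical Lattices}
\label{sect:omega}

Up to the statement of Theorem~\ref{thm:omega}, let $\bL$ be a non-trivial $\omega$-categorical lattice, and let $r$ be the number of orbits of $\Aut(\bL)$ on $L^5$. We will consider decreasing runs that take as long as possible to reach their bottom element. Mixings that violate decisiveness will allow us to prolong such a run by one step, without increasing the number of its parameters.

\subsection{Erasing one of two complements}
Let $o,\alpha,\beta\in L$ be such that $\alpha\wedge\beta=o\neq\alpha$. Then
\[ \cl(x):=(x\vee\beta)\wedge\alpha \]
is a closure operator on the interval $[o,\alpha]$. Its fixed points are called \emph{closed}. The element $\alpha$ is closed, and so is the meet of two closed elements.

\begin{lemma}\label{lem:erase}
Let $\mathcal E$ be a finite set of pairs $(e,e')$ of closed elements with $e\vee e'=\alpha$. Then there is $y$ with $o<y\leq\alpha$ such that one of the following holds.
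\begin{enumerate}
\item For every $(e,e')\in\mathcal E$ we have $y\leq e$ or $y\leq e'$.
\item There are $(e,e')\in\mathcal E$ and closed elements $a_1^*,b_1^*,\dots,a_r^*,b_r^*$ such that the map $D:=D_{a_r^*,b_r^*}\circ\dots\circ D_{a_1^*,b_1^*}$ satisfies
\[ D(y)=y,\qquad D(e')=o,\qquad y\leq e\vee(y\wedge e'),\qquad y\wedge e'\neq o. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be the intersection of $[o,\alpha]$ with the sublattice generated by $\alpha$, $\beta$, and the entries of the pairs in $\mathcal E$. Then $A$ is a finite sublattice that is preserved by $\cl$. Call $y\in A$ \emph{split} if $D_{g,g'}(y)=y$ for all $(g,g')\in\mathcal E$. For instance, $\alpha$ is split. Choose a split element $y\neq o$ whose closure $s:=\cl(y)$ is minimal.

Suppose that (1) fails, so that $y\not\leq e$ and $y\not\leq e'$ for some $(e,e')\in\mathcal E$. Since $y=(y\wedge e)\vee(y\wedge e')$, the last two conditions in (2) hold.

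Consider the directed graph on $[o,\alpha]$ with an edge from $x$ to $D_{a,b}(x)$ for every $x$ and all closed $a,b$ such that $D_{a,b}(y)=y$. We claim that it has a path from $e'$ to $o$. First use $D_{s,s}$ to go from $e'$ to $s\wedge e'\in A$. Then apply maps $D_{g,g'}$ with $(g,g')\in\mathcal E$ as long as one of them makes the current element smaller. As $A$ is finite, we arrive at a split element $y'\leq s\wedge e'$. The element $s\wedge e'$ is closed, and it differs from $s$ because $y\not\leq e'$. Thus $\cl(y')\leq s\wedge e'<s$, and $y'=o$ by the choice of $y$.

The vertices $x$ of a shortest path from $e'$ to $o$ have pairwise different distances to $o$. Every automorphism of $\bL$ that fixes $o,\alpha,\beta,y$ preserves the graph, so the tuples $(o,\alpha,\beta,y,x)$ lie in pairwise different orbits. The path therefore has at most $r$ vertices. Compose the maps that belong to its edges, and pad the composition to length $r$ with $D_{\alpha,\alpha}$, which is the identity on $[o,\alpha]$.
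\end{proof}

\subsection{Fuses}
For a tuple $\gamma=(w,a_1,b_1,\dots,a_r,b_r)$ put
\[ D_\gamma:=D_{a_r,b_r}\circ\dots\circ D_{a_1,b_1},\qquad p(x;\gamma):=(x\wedge w)\vee D_\gamma(x). \]
Then $x\wedge w\leq p(x;\gamma)\leq x$.

\begin{definition}
A \emph{fuse of length $N\geq1$} consists of elements $o,\alpha,\beta,x\in L$ and tuples $\gamma,\gamma'\in L^{2r+1}$, all of them $\geq o$, that satisfy the following conditions. Here $\gamma^\flat$ arises from $\gamma$ by joining the first entry with $\alpha$, and $\gamma^\sharp$ arises by joining all entries with $\alpha$.
\begin{enumerate}[label=(F\arabic*)]
\item $\alpha\wedge\beta=o\neq\alpha$ and $\gamma\leq\beta$.
\item $p^{[N-1]}(x;\gamma^\flat,\gamma')\geq\alpha$.
\item $p^{[N]}(x;\gamma',\gamma^\sharp)=o$.
\end{enumerate}
\end{definition}

So the run keeps $\alpha$ until its last step and then reaches $o$, and this remains true for every tuple between $\gamma^\flat$ and $\gamma^\sharp$. This freedom leaves room in $\gamma$ for the elements provided by Lemma~\ref{lem:erase}.

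\begin{lemma}\label{lem:maxfuse}
There is a fuse of maximal length.
\end{lemma}

\begin{proof}
Any $o<\alpha$ give a fuse of length one, with $x:=\alpha$ and with $\beta$ and all entries of $\gamma,\gamma'$ equal to $o$. In a fuse of length $N$ we have $p^{[N-1]}(x;\gamma^\sharp,\gamma')\geq\alpha>o=p^{[N]}(x;\gamma',\gamma^\sharp)$. So $N$ is bounded by Lemma~\ref{lem:bounded}.
\end{proof}

\begin{proposition}\label{prop:fuse}
Let $(o,\alpha,\beta,x,\gamma,\gamma')$ be a fuse of maximal length $N$, and let $F$ be the sublattice generated by its entries. Then $(F,o,\alpha)$ is $n$-decisive for every $n$.
\end{proposition}

\begin{proof}
The lattice $F$ is finite, with least element $o$; let $1$ be its greatest element. An embedding of $F$ maps the fuse to a fuse of the same length, so it suffices to consider mixings $\mu_1,\dots,\mu_n$ of $F$ itself. Let $\mathcal E$ consist of the pairs $(\mix{\alpha}{o}_{\mu_i},\mix{o}{\alpha}_{\mu_i})$. The join of each pair is $\alpha$. By~\eqref{eq:mix},
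\[ \big(\mix{\alpha}{o}\vee\beta\big)\wedge\alpha=\mix{(\alpha\vee\beta)\wedge\alpha}{\beta\wedge\alpha}=\mix{\alpha}{o}, \]
so $\mix{\alpha}{o}$ is closed, and likewise $\mix{o}{\alpha}$. We apply Lemma~\ref{lem:erase}. In its first case, $y$ is the element required for decisiveness.

Suppose that the second case holds. From now on $\mix{\cdot}{\cdot}$ is a mixing among $\mu_1,\dots,\mu_n$ with $e=\mix{\alpha}{o}$ and $e'=\mix{o}{\alpha}$. We obtain a contradiction by constructing a fuse of length $N+1$. Write $\gamma=(w,a_1,b_1,\dots,a_r,b_r)$ and let
\[ \lambda:=\big(\mix{w\vee\alpha}{o},\ \mix{a_1}{o}\vee a_1^*,\ \mix{b_1}{o}\vee b_1^*,\ \dots,\ \mix{a_r}{o}\vee a_r^*,\ \mix{b_r}{o}\vee b_r^*\big). \]
Since $a_i^*,b_i^*\leq\alpha=\mix{\alpha}{\alpha}$, we have
\begin{equation}\label{eq:lambda}
\mix{\gamma^\flat}{o}\leq\lambda\leq\mix{\gamma^\sharp}{\alpha}.
\end{equation}
By (F1) we have $\mix{a_i}{o}\leq\beta$. As $a_i^*$ is closed, it follows that $\alpha\wedge(\mix{a_i}{o}\vee a_i^*)=a_i^*$, and the same holds for $b_i$. Hence $D_\lambda$ and $D$ agree on $[o,\alpha]$. Together with $e'\wedge\mix{w\vee\alpha}{o}=o$, this gives
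\begin{equation}\label{eq:onoff}
p(y;\lambda)=y\qquad\text{and}\qquad p(e';\lambda)=o.
\end{equation}

The new fuse consists of $o$ and
\[ \tilde\alpha:=y\wedge e',\quad \tilde\beta:=\mix{1}{o},\quad \tilde x:=\mix{x}{\alpha},\quad \tilde\gamma:=\mix{\gamma'}{o},\quad \tilde\gamma':=\lambda. \]
All of these are $\geq o$. The tuples $\tilde\gamma^\flat$ and $\tilde\gamma^\sharp$ are formed with $\tilde\alpha$.

\medskip
{\bf Condition (F1).} We have $\tilde\alpha\neq o$ by Lemma~\ref{lem:erase}. Moreover, $\tilde\alpha\wedge\tilde\beta\leq\mix{o}{\alpha}\wedge\mix{1}{o}=o$ and $\tilde\gamma\leq\tilde\beta$.

\medskip
{\bf Condition (F2).} Let $\tilde x_0\geq\dots\geq\tilde x_N$ be the run of $p^{[N]}(\tilde x;\tilde\gamma^\flat,\lambda)$. By~\eqref{eq:lambda}, \eqref{eq:mix}, and (F2) for the old fuse,
\[ \tilde x_{N-1}=p^{[N-1]}(\tilde x;\lambda,\tilde\gamma^\flat)\geq\mix{p^{[N-1]}(x;\gamma^\flat,\gamma')}{o}\geq e. \]
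We show by induction that $\tilde x_i\geq\tilde\alpha$ for all $i\leq N$. First, $\tilde x_0\geq e'\geq\tilde\alpha$. If $i<N$ and $\tilde x_i\geq\tilde\alpha$, then $\tilde x_i\geq e\vee\tilde\alpha\geq y$. So a step with $\lambda$ gives $\tilde x_{i+1}\geq y\geq\tilde\alpha$, by~\eqref{eq:onoff}. A step with $\tilde\gamma^\flat$ gives $\tilde x_{i+1}\geq\tilde\alpha$ because the first entry of $\tilde\gamma^\flat$ is above $\tilde\alpha$.

\medskip
{\bf Condition (F3).} Since $\tilde\alpha\leq\mix{o}{\alpha}$, we have $\tilde\gamma^\sharp\leq\mix{\gamma'}{\alpha}$. By~\eqref{eq:lambda}, \eqref{eq:mix}, and (F3) for the old fuse,
\[ p^{[N]}(\tilde x;\tilde\gamma^\sharp,\lambda)\leq\mix{p^{[N]}(x;\gamma',\gamma^\sharp)}{\alpha}=e'. \]
Hence $p^{[N+1]}(\tilde x;\lambda,\tilde\gamma^\sharp)\leq p(e';\lambda)=o$ by~\eqref{eq:onoff}.

\medskip
This contradicts the maximality of $N$.
\end{proof}

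\subsection{The classification}

\begin{theorem}\label{thm:omega}
Let $\bL$ be an $\omega$-categorical lattice. Then exactly one of the following holds.
\begin{enumerate}
\item $\bL$ has one element. In this case $\Pol(\bL,\neq)$ has no minor-preserving map to $\Proj$, and $\Csp(\bL,\neq)$ is in P.
\item $\Pol(\bL,\neq)$ has a uniformly continuous minor-preserving map to $\Proj$. In this case $\Csp(\bL,\neq)$ is NP-hard.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\bL$ has one element, then an instance is satisfiable if and only if it contains no disequality. The binary polymorphism is symmetric, which rules out a minor-preserving map to $\Proj$. Otherwise, Lemma~\ref{lem:maxfuse}, Proposition~\ref{prop:fuse}, and Lemma~\ref{lem:decisive}(2) provide the map, and Theorem~\ref{thm:bop} gives NP-hardness.
\end{proof}

\begin{corollary}\label{cor:expansion}
Theorem~\ref{thm:omega} holds for every $\omega$-categorical algebra $\bA$ with finite signature that has binary term operations $\wedge,\vee$ such that $(A;\wedge,\vee)$ is a lattice.
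\end{corollary}

\begin{proof}
The one-element case is as before. The lattice $\bL:=(A;\wedge,\vee)$ is $\omega$-categorical, because $\Aut(\bA)\subseteq\Aut(\bL)$. If it is non-trivial, restrict the map from Theorem~\ref{thm:omega} to $\Pol(\bA,\neq)\subseteq\Pol(\bL,\neq)$ and apply Theorem~\ref{thm:bop}.
\end{proof}

\section{Locally Finite Varieties}
\label{sect:ulf}

This section is devoted to the following result.

\begin{theorem}\label{thm:ulf}
Let $\bL$ be a non-trivial lattice that generates a locally finite variety. Then $\Pol(\bL,\neq)$ has a minor-preserving map to $\Proj$, and $\Csp(\bL,\neq)$ is NP-hard, even for instances with a single disequality.
\end{theorem}

Fix such a lattice $\bL$. We can no longer shorten the composition in Lemma~\ref{lem:erase} by counting orbits. Instead, we use increasing runs of one fixed term. A longest run will now settle only one mixing, so we need $n$ runs for $n$ mixings, and we maximise their lengths lexicographically.

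\subsection{Relays}
For a triple $\ell=(c,t,u)$ put
\[ q(x;\ell):=x\vee\Big(c\wedge\big(x\vee D_{t,u}(x\vee c)\big)\Big). \]
Then $x\leq q(x;\ell)\leq x\vee c$.

\begin{definition}\label{def:system}
Let $n,N_1,\dots,N_n\geq1$. A \emph{system of type $(N_1,\dots,N_n)$} consists of elements $z_1\leq\dots\leq z_{n+1}$, an element $\alpha\not\leq z_{n+1}$, and for every $j\in[n]$ a \emph{relay} $(x_j,\ell_j,\ell_j')\in L\times L^3\times L^3$ of \emph{length} $N_j$. With the notation
\[ M:=z_{n+1},\quad b:=M\vee\alpha,\quad T_j:=q^{[N_j]}(x_j;\ell_j',\ell_j),\quad (c,t,u)^+:=(c,t\vee\alpha,u\vee\alpha), \]
we require for every $j\in[n]$ that
\begin{enumerate}[label=(R\arabic*)]
\item $z_j\leq\ell_j\leq z_{j+1}$ and $z_j\leq\ell_j'\leq T_j$;
\item $T_j\geq b$;
\item $q^{[N_j-1]}(x_j;\ell_j^+,\ell_j')\leq M$.
\end{enumerate}
The $8n+2$ elements that make up the system are its \emph{parameters}.
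\end{definition}

Whatever $\alpha$ and $z_1\leq\dots\leq z_{n+1}$ are, conditions (R1)--(R3) hold with $N_j=1$ for the \emph{trivial relay} $x_j:=M$, $\ell_j:=(z_j,z_j,z_j)$, $\ell_j':=(b,b,b)$. We order the types with $n$ entries by comparing them at the last position where they differ.

\begin{lemma}\label{lem:type}
For every $n\geq1$ there is a greatest type $\tau(n)$ of a system with $n$ relays. The entries of $\tau(n)$ are bounded independently of $n$, and $\tau(n)$ can be computed in time polynomial in $n$.
\end{lemma}

\begin{proof}
Systems exist because $\bL$ is non-trivial and we can use trivial relays. By (R2) and (R3), the element $q^{[N_j-1]}(x_j;\ell_j,\ell_j')$ is below $M$ and $T_j$ is not. So Lemma~\ref{lem:bounded} bounds all $N_j$, and $\tau(n)$ exists.

In a system with at least two relays, we may delete the $j$-th relay together with $z_j$. We may also repeat $z_1$ and put a trivial relay in front. Both operations produce systems. It follows that $\tau(n)$ arises from $\tau(n+1)$ by deleting the first entry. So there is one sequence $k_1,k_2,\dots$ with $\tau(n)=(k_n,\dots,k_1)$ for all $n$. Deleting the second relay from a system of type $\tau(n+1)$ gives the type $(k_{n+1},k_{n-1},\dots,k_1)$, and hence $k_{n+1}\leq k_n$. The sequence is therefore eventually constant, and can be stored in a finite table.
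\end{proof}

\subsection{Systems of greatest type}
The sublattice $F$ generated by the parameters of a system is finite, but it may be too large to be described in a polynomial-time reduction. We call a map $F^2\to L$ a \emph{local mixing} if it restricts to a mixing of every sublattice that is generated by at most $20$ parameters. We use the same bracket notation as for mixings.

\begin{proposition}\label{prop:relay}
Let $\mu_1,\dots,\mu_n$ be local mixings for a system of type $\tau(n)$. Then there is $s\not\leq M$ such that $s\leq\mix{b}{M}_{\mu_i}$ or $s\leq\mix{M}{b}_{\mu_i}$ for every $i\in[n]$.
\end{proposition}

\begin{proof}
Every calculation with brackets below takes its arguments from the sublattice generated by $\alpha,M,z_j,z_{j+1},z_h,z_{h+1}$ and the $j$-th and $h$-th relay, for some $j$ and $h$. These are at most $20$ parameters, so~\eqref{eq:mix} is available.

Let $A$ be the finite sublattice generated by $F$ and the images of $\mu_1,\dots,\mu_n$. For $i\in[n]$ and $j\in[n+1]$ define
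\[ e_{i,j}:=\mix{\alpha\vee z_j}{z_j}_{\mu_i},\quad e_{i,j}':=\mix{z_j}{\alpha\vee z_j}_{\mu_i},\quad \Delta_{i,j}(s):=M\vee(s\wedge e_{i,j})\vee(s\wedge e_{i,j}'). \]
For $j\leq n$ we have $e_{i,j+1}=e_{i,j}\vee z_{j+1}$ and $e_{i,j+1}'=e_{i,j}'\vee z_{j+1}$. Hence $\Delta_{i,j}(s)\leq\Delta_{i,j+1}(s)\leq s$ for $s\geq M$. Call $s\in A$ \emph{$j$-split} if $M<s\leq b$ and $\Delta_{i,j}(s)=s$ for all $i\in[n]$. Every $j$-split element is $(j+1)$-split. The element $b$ is $1$-split, because $e_{i,1}\vee e_{i,1}'=\alpha\vee z_1$. The proposition follows by starting with $b$ and applying the next claim for $j=1,\dots,n$.

\medskip
{\bf Claim.} If $j\in[n]$ and $s$ is $j$-split, then there is a $(j+1)$-split $s'\leq s$ with $s'\leq\mix{b}{M}_{\mu_j}$ or $s'\leq\mix{M}{b}_{\mu_j}$.

\medskip
In the proof of the claim, all brackets refer to $\mu_j$. We write $x$, $\ell=(c,t,u)$, $\ell'=(c',t',u')$, $N$, and $T$ for the data of the $j$-th relay. Put
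\[ E:=\mix{T}{M},\qquad \tilde\alpha:=s\wedge e_{j,j}'. \]
By (R2) we have $E\wedge b=\mix{b}{M}\geq M\vee e_{j,j}$. If $s\leq E$, we can thus take $s':=s$. So assume that $s\not\leq E$. From $\Delta_{j,j}(s)=s$ we get
\begin{equation}\label{eq:cover}
s\leq E\vee\tilde\alpha.
\end{equation}
Choose $C\in A$ minimal such that
\[ c\leq C\leq s\wedge\mix{c}{b}\qquad\text{and}\qquad s\leq E\vee C. \]
This is possible: since $z_j\leq c\leq M$, the element $s\wedge\mix{c}{b}$ is above $c$ and above $\tilde\alpha$, so it qualifies by~\eqref{eq:cover}. Let $s':=M\vee C$. Then $s'\leq s$ and $s'\leq\mix{M}{b}$. Also $s'\neq M$, since otherwise $s\leq E\vee C=E$.

It remains to show that $s'$ is $(j+1)$-split. Suppose that $\Delta_{i,j+1}(s')<s'$ for some $i$, and put
\[ K:=C\wedge\Delta_{i,j+1}(s'),\qquad \tilde M:=E\vee K. \]
We have $c\leq K$, and $K<C$ because $C\leq\Delta_{i,j+1}(s')$ would imply $s'\leq\Delta_{i,j+1}(s')$. The minimality of $C$ gives $s\not\leq\tilde M$, and so $\tilde\alpha\not\leq\tilde M$ by~\eqref{eq:cover}. Consider the triple
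\[ \lambda:=(C,\tilde t,\tilde u),\qquad\text{where } \tilde t:=s\wedge(t\vee e_{i,j})\text{ and }\tilde u:=s\wedge(u\vee e_{i,j}'). \]
By (R1) we have $t\leq\tilde t\leq t\vee\alpha\leq\mix{t\vee\alpha}{b}$, and likewise for $u$. Thus
\begin{equation}\label{eq:bounds}
\ell\leq\lambda\leq s\wedge\mix{\ell^+}{b}.
\end{equation}
We also need the two equations
\begin{equation}\label{eq:switch}
q(E;\lambda)=E\vee s\qquad\text{and}\qquad q(M\vee K;\lambda)=M\vee K.
\end{equation}
For the first, $E\vee C\geq s$ implies $E\vee D_{\tilde t,\tilde u}(E\vee C)\geq\Delta_{i,j}(s)=s\geq C$, so $q(E;\lambda)=E\vee C=E\vee s$. For the second, note that $M\vee K\vee C=s'$, that $\tilde t\leq e_{i,j+1}$, and that $\tilde u\leq e_{i,j+1}'$. Hence $M\vee K\vee D_{\tilde t,\tilde u}(s')\leq\Delta_{i,j+1}(s')$, and the meet of the left-hand side with $C$ is at most $K$.

We now construct a system of type $(1,\dots,1,N+1,N_{j+1},\dots,N_n)$, which contradicts the maximality of $\tau(n)$. It has $\tilde\alpha$ in the place of $\alpha$, and
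\[ \tilde z_h:=z_j\ \text{ for } h\leq j,\qquad \tilde z_h:=\mix{T}{z_h}\ \text{ for } j<h\leq n,\qquad \tilde z_{n+1}:=\tilde M. \]
This sequence is increasing, and $\tilde z_{n+1}\geq\mix{T}{z_{n+1}}$. For the new triples, the operation $^+$ is formed with $\tilde\alpha$. Since $\tilde M\vee\tilde\alpha\leq E\vee s$, condition (R2) for a new relay follows from $\tilde T_h\geq E\vee s$.

\medskip
{\bf The relays $h<j$.} We take trivial relays.

\medskip
{\bf The relays $h>j$.} We take $(\mix{T}{x_h},\mix{T}{\ell_h},\mix{T}{\ell_h'})$, with length $N_h$. By~\eqref{eq:mix} we have $\tilde T_h=\mix{T}{T_h}\geq\mix{T}{b}\geq E\vee s$, which gives (R1) and (R2). Since $\tilde\alpha\leq\mix{T}{\alpha\vee z_j}$ and $z_j\leq\ell_h$, we have $\mix{T}{\ell_h}^+\leq\mix{T}{\ell_h^+}$. So the left-hand side of (R3) is at most $\mix{T}{M}\leq\tilde M$.

\medskip
{\bf The relay $j$.} We take $(\tilde x,\tilde\ell,\lambda)$, with length $N+1$, where $\tilde x:=\mix{x}{M}$ and $\tilde\ell:=\mix{\ell'}{z_j}$. By~\eqref{eq:bounds} and~\eqref{eq:mix},
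\[ q^{[N]}(\tilde x;\tilde\ell,\lambda)\geq q^{[N]}(\tilde x;\tilde\ell,\ell)\geq\mix{q^{[N]}(x;\ell',\ell)}{M}=E. \]
Hence $\tilde T_j\geq q(E;\lambda)=E\vee s$, which gives (R2). Condition (R1) holds because $z_j\leq\tilde\ell\leq\mix{T}{z_{j+1}}\leq\tilde z_{j+1}$ and $z_j\leq\lambda\leq s\leq\tilde T_j$.

For (R3), let $y_0\leq\dots\leq y_N$ be the run of $q^{[N]}(\tilde x;\tilde\ell^+,\lambda)$; we must show that $y_N\leq\tilde M$. From $\tilde\alpha\leq\mix{z_j}{b}$ and $z_j\leq\ell'$ we get $\tilde\ell^+\leq\mix{\ell'}{b}$. So~\eqref{eq:bounds} and (R3) for the old relay imply
\[ y_{N-1}=q^{[N-1]}(\tilde x;\lambda,\tilde\ell^+)\leq\mix{q^{[N-1]}(x;\ell^+,\ell')}{b}\leq\mix{M}{b}. \]
We show by induction that $y_k\leq M\vee K$ for all $k\leq N-1$. For $k=0$ this holds because $x\leq M$, by (R3). A step with $\lambda$ preserves the bound, by~\eqref{eq:switch}. A step with $\tilde\ell^+$ has the form $y_{k+1}=y_k\vee v$ with $v\leq\mix{c'}{z_j}$. If $k+1\leq N-1$, then also $v\leq\mix{M}{b}$, and so $v\leq\mix{c'\wedge M}{z_j}\leq M$. This completes the induction. The last step uses $\tilde\ell^+$, and $c'\leq T$. Therefore
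\[ y_N\leq M\vee K\vee\mix{c'}{z_j}\leq K\vee E=\tilde M. \]
This proves the claim, and with it the proposition.
\end{proof}

\subsection{The reduction}
As in the reduction from minor conditions to constraint satisfaction in~\cite{BBKO}, our instances describe finite pieces of polymorphisms. Here the pieces grow with the input.

\begin{proof}[Proof of Theorem~\ref{thm:ulf}]
Let $F$ be generated by the parameters of a system of type $\tau(n)$. Embeddings of $F$ map the system to systems of the same type, and mixings are local mixings. So $(F,M,b)$ is $n$-decisive by Proposition~\ref{prop:relay}, and Lemma~\ref{lem:decisive}(1) yields the minor-preserving map.

For hardness we reduce from 3-SAT. Let $\varphi$ be an instance with variables $X_1,\dots,X_n$. Our instance $\Phi$ of $\Csp(\bL,\neq)$ has one variable for each parameter of a system with $n$ relays, and two further variables $v_i,v_i'$ for each $i\in[n]$. For terms $g,g'$ we abbreviate
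\[ \mix{g}{g'}_i:=(g\wedge v_i)\vee(g'\wedge v_i'),\qquad \|X_i\|:=\mix{b}{M}_i,\qquad \|\neg X_i\|:=\mix{M}{b}_i. \]
Fix a finite set $W$ of terms that represents all $20$-ary term operations of $\bL$. Writing inequalities $g\leq g'$ as equations $g\vee g'=g'$, we let $\Phi$ consist of the following constraints.
\begin{itemize}
\item The conditions of Definition~\ref{def:system} for the type $\tau(n)$. The only disequality is $M\vee\alpha\neq M$.
\item For every $i\in[n]$, every $20$-tuple of parameter variables, and all terms $f,f',g,g'$ obtained by substituting this tuple into members of $W$, the equations $\mix{f}{f}_i=f$ and
\[ \mix{f}{f'}_i\wedge\mix{g}{g'}_i=\mix{f\wedge g}{f'\wedge g'}_i,\qquad \mix{f}{f'}_i\vee\mix{g}{g'}_i=\mix{f\vee g}{f'\vee g'}_i. \]
\item For every clause of $\varphi$, with literals $Y_1,Y_2,Y_3$, the inequality $\|\neg Y_1\|\wedge\|\neg Y_2\|\wedge\|\neg Y_3\|\leq M$, where double negations are cancelled.
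\end{itemize}
By Lemma~\ref{lem:type}, the instance $\Phi$ can be computed in polynomial time.

Suppose that $\varphi$ has a satisfying assignment. Take a system of type $\tau(n)$, and let $0$ and $1$ be the meet and the join of its parameters. Set $(v_i,v_i'):=(1,0)$ if $X_i$ is true and $(v_i,v_i'):=(0,1)$ otherwise. Then each $\mix{\cdot}{\cdot}_i$ is a projection on $[0,1]$, and $\|Y\|=M$ for every false literal $Y$. So all constraints hold.

Conversely, a solution of $\Phi$ provides a system of type $\tau(n)$ together with local mixings $\mix{\cdot}{\cdot}_i$. By Proposition~\ref{prop:relay}, there is $s\not\leq M$ such that for each $i$ we can choose a literal $Y\in\{X_i,\neg X_i\}$ with $s\leq\|Y\|$. Make the chosen literals true. If all literals $Y_1,Y_2,Y_3$ of a clause were false, then $s\leq\|\neg Y_1\|\wedge\|\neg Y_2\|\wedge\|\neg Y_3\|\leq M$, a contradiction. Hence $\varphi$ is satisfiable.
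\end{proof}

Theorem~\ref{thm:ulf} also passes to every algebra with finite signature that has the operations of $\bL$ as term operations. The minor-preserving map is restricted as in Corollary~\ref{cor:expansion}. In the reduction, one first names every subterm of $\Phi$ by a new variable, and then replaces $\wedge$ and $\vee$ by their defining terms.

\begin{corollary}\label{cor:uwp}
The uniform word problem of every non-trivial locally finite variety of lattices is coNP-hard.
\end{corollary}

\begin{proof}
Let $\bL$ be the product of the finite members of the variety, one from each isomorphism class. Then $\bL$ is a non-trivial member of the variety, and every finitely generated member embeds into it. So an implication between equations holds in the variety if and only if it holds in $\bL$. Now apply Theorem~\ref{thm:ulf}.
\end{proof}

\section{Conclusion and Future Work}
\label{sect:discussion}

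Unlike semilattices and abelian groups, non-trivial $\omega$-categorical lattices are never tractable, unless P${}={}$NP. Our proofs use neither model companions nor the pseudo-Siggers identity, and they need no structural description of the lattice. The minor-preserving map is read off from a longest run of a suitable term. We were not able to settle the following questions.
\begin{itemize}
\item Is $\Csp(\bL,\neq)$ NP-hard for every non-trivial lattice $\bL$ that satisfies some identity which fails in another lattice? If so, the variety of all lattices is the only non-trivial lattice variety with a polynomial-time uniform word problem, unless P${}={}$NP. Our arguments depend on Lemma~\ref{lem:bounded} and on minimal elements in finitely generated sublattices.
\item Can the map in Theorem~\ref{thm:ulf} be chosen uniformly continuous? This is not a formal consequence of the existence of a minor-preserving map, as is known from $\omega$-categorical relational structures~\cite{BMOOPW}.
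\item Does Theorem~\ref{thm:omega} hold for all $\omega$-categorical algebras with a majority term operation, or even for all that generate a congruence distributive variety?
\item Is it coNP-hard to decide whether an identity holds in $\bL$, for every non-trivial $\omega$-categorical lattice $\bL$? For finite lattices this is the result of~\cite{BHR}.
\end{itemize}

\end{document}
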